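\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{model}[theorem]{Model}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\|#1\|_2}
\newcommand{\sg}[1]{\|#1\|_{\psi_2}}
\newcommand{\va}{\bm{a}}
\newcommand{\x}{\bm{x}}
\newcommand{\xn}{\bm{x}^\natural}
\newcommand{\g}{\bm{g}}
\newcommand{\h}{\bm{h}}
\newcommand{\p}{\bm{p}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vmu}{\bm{\mu}}
\newcommand{\A}{\bm{A}}
\newcommand{\W}{\bm{W}}
\newcommand{\X}{\bm{X}}
\DeclareMathOperator{\sign}{sign}

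\title{\bfseries An Elementary Proof of Recovery From\\
Superimposed Non-Linear Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
Genzel and Jung showed that the Lasso and the Group-Lasso recover a structured
vector from sums of non-linearly distorted measurements. Their guarantees come
from a general error bound for constrained least squares with sub-Gaussian data.
Its proof relies on the matrix deviation inequality and on Mendelson's multiplier
inequality, and through these on generic chaining and the majorizing measure
theorem. We prove the same bound, with the same dependence on every parameter,
without invoking any of these results. The argument has two short steps. First,
the centered empirical loss has sub-Gaussian increments once it is capped from
above. Second, the comparison of a sub-Gaussian process with the Gaussian mean
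width follows from a self-bounding inequality, proved by one Gaussian shift and
the inequalities of Jensen and Cauchy--Schwarz. The guarantees for the direct,
lifting, and hybrid methods are then deduced in full.

\medskip
\textbf{Key words.}
Non-linear measurements, generalized Lasso, Group-Lasso, Gaussian mean width,
sub-Gaussian comparison
\end{quote}

\section{Introduction}

A linear least-squares fit under a convex constraint can identify a structured
vector even when the data do not follow a linear model. Genzel and Jung
\cite{GJ20} established this for a network of $M$ sensors whose distorted readings
of a \emph{source vector} $\x_0\in\R^n$ add up on their way to a receiver:
\begin{equation}\label{eq:model}
  y_i=\sum_{j=1}^M f_j(\ip{\va_i^j}{\x_0})+e_i,\qquad i=1,\dots,m.
\end{equation}
The vectors $\va_i^j$ are known, whereas the non-linearities $f_j$ and the noise
$e_i$ are not.

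The core of their work is an error bound for constrained least squares with an
arbitrary observation rule \cite[Thm.~6.4]{GJ20}. To prove it, they split the
excess loss into a \emph{quadratic process} and a \emph{multiplier process}, and
import a substantial theorem for each. This suggests two questions:
\begin{enumerate}[label=(Q\arabic*),leftmargin=3em]
\item Do the two processes have to be treated separately?
\item Can one pass from increment estimates to the Gaussian mean width directly,
  without the theory of majorizing measures?
\end{enumerate}

\subsection{Algorithmic Approaches}

The \emph{direct method} of \cite{GJ20} fits one vector to the summed measurement
vectors:
\begin{equation}\label{eq:dir}\tag{$P_R^{\mathrm{Dir}}$}
  \min_{\x\in\R^n}\ \sum_{i=1}^m\Big(y_i-\sum_{j=1}^M\ip{\va_i^j}{\x}\Big)^2
  \quad\text{s.t. }\|\x\|_1\le R.
\end{equation}
The \emph{lifting method} fits one vector per sensor. With
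$\A_i:=[\va_i^1\cdots\va_i^M]\in\R^{n\times M}$, it reads
\begin{equation}\label{eq:lift}\tag{$P_R^{\mathrm{Lift}}$}
  \min_{\X\in\R^{n\times M}}\ \sum_{i=1}^m(y_i-\ip{\A_i}{\X})^2
  \quad\text{s.t. }\|\X\|_{1,2}\le R,
\end{equation}
where $\|\X\|_{1,2}$ is the sum of the Euclidean norms of the rows. Both are
instances of the \emph{$K$-Lasso} for data $(\va_i,y_i)\in\R^d\times\R$ and a
convex set $K\subset\R^d$:
\begin{equation}\label{eq:klasso}\tag{$P_K$}
  \min_{\x\in K}\ L(\x),\qquad L(\x):=\sum_{i=1}^m(y_i-\ip{\va_i}{\x})^2.
\end{equation}

\subsection{Main Contributions}

We give a complete proof of the error bound for \eqref{eq:klasso}
(Theorem~\ref{thm:general}) and deduce the four recovery theorems of \cite{GJ20}
from it. Apart from constants and minor relaxations, the statements are those of
Genzel and Jung. Our contribution is the proof, which has one step for each of the
above questions.

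\emph{One capped process.} The centered loss $D:=L-\E L$ has only sub-exponential
increments. However, all we need is a lower bound for $D(\x)-D(\xn)$, where $\xn$
is the target. We may therefore replace $D$ by its minimum with a constant, as
long as this leaves the single value $D(\xn)$ unchanged. The capped process has
sub-Gaussian increments, by Bernstein's inequality and the triangle inequality
(Proposition~\ref{prop:increments}).

\emph{One self-bounding inequality.} To bound the capped process, we prove
Talagrand's comparison inequality from scratch
(Proposition~\ref{prop:comparison}). We consider the largest exponential moment
$\Gamma$ of a family of penalized suprema. Doubling the penalty shows that
$\Gamma\le\sqrt{2\Gamma}$, and so $\Gamma\le2$.

The proof of Theorem~\ref{thm:general} quotes no result on random processes,
involves no nets or partitions, and gives explicit constants.

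\subsection{Related Literature}\label{sec:literature}

For Gaussian single-index models, Plan and Vershynin \cite{PV16} analyze
\eqref{eq:klasso} through the independence of orthogonal Gaussian projections and
Gordon's theorem. These tools are not available for sub-Gaussian vectors. In that
setting, the proof in \cite{GJ20} (see also \cite{GK18}) rests on four components:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the increment theorem behind the matrix deviation inequality \cite{LMPV17};
\item a separate chaining argument for the multiplier process \cite{Men16};
\item the generic chaining bound for sub-Gaussian processes;
\item the lower bound in the majorizing measure theorem \cite{Tal87}.
\end{enumerate}
Alternatives are known for individual components. Dirksen \cite{Dir15} and
Thompson \cite{Tho20} give other chaining proofs for quadratic and multiplier
processes, which still need (d) to arrive at the mean width. Short proofs of (d)
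are due to van Handel \cite{vH18}, Liu \cite{Liu25}, Zadik \cite{Zad26}, and Pathak
and Zhivotovskiy \cite{PZ26b}. The comparison inequality, which combines (c) and
(d), also follows from Liu's tensorization and the Dudley--Fernique theorem for
stationary processes \cite{Liu25,vH25}. The very short proof of its convex-order
version in \cite{ST26} takes \cite{Tal87} as an input. In the present work,
Proposition~\ref{prop:increments} replaces both (a) and (b), and
Proposition~\ref{prop:comparison} replaces both (c) and (d).

Several ideas in our proof are borrowed. The plan of verifying sub-Gaussian
increments for a non-linear process and then comparing with the mean width comes
from Schechtman \cite{Sch06} and Liaw, Mehrabian, Plan, and Vershynin
\cite{LMPV17}. So does the separate treatment of deviations below and above
$\sqrt m$. Our inequality \eqref{eq:area} is a one-step form of the identities of
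\cite{PZ26a,Zad26} which express the mean width as an integrated least-squares
error. Penalized functionals play a similar role in \cite{vH18}. The shift in
\eqref{eq:shift} is the usual change of measure of PAC-Bayesian analysis, and
\cite{Zad26,PZ26b} show that the entropy cost of such shifts is enough to prove
(d). Localization by convexity is standard \cite{Men15,GJ20}. To the best of our
knowledge, the new points are the use of the capped loss and the self-bounding
argument. The latter makes the rate-distortion integral and the minimax step of
\cite{Liu25,Zad26} unnecessary.

\subsection{Outline and Notation}

Section~\ref{sec:results} states the guarantees for Gaussian measurements and
sparse sources. Section~\ref{sec:extensions} states their sub-Gaussian extensions
and the general error bound, and Section~\ref{sec:conclusion} contains closing
remarks. The new argument occupies
Subsections~\ref{sec:proof-general}--\ref{sec:proof-comparison}. The specialization
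to \eqref{eq:model} follows in Subsection~\ref{sec:proof-recovery} and the
appendix.

\begin{itemize}
\item $C>0$ denotes a numerical constant, and $A\lesssim B$ means $A\le CB$. In a
  hypothesis of the form $m\gtrsim B$, the constant is understood to be
  sufficiently large.
\item $B_2^d$ and $S^{d-1}$ are the Euclidean unit ball and sphere. For matrices,
  $\nrm{\cdot}$ and $\ip{\cdot}{\cdot}$ are the Frobenius norm and inner product.
  We set $\sign(0):=1$.
\item The \emph{mean width} of $T\subset\R^d$ is
  $w(T):=\E\sup_{\x\in T}\ip{\g}{\x}$ with $\g\sim\mathcal N(\bm0,\bm I_d)$. It is
  invariant under translations. We write $w_1(T):=w(T\cap S^{d-1})$, with
  $w(\emptyset):=0$, and $\cone(K,\x):=\{\lambda\h : \h\in K-\x,\ \lambda\ge0\}$.
\item The \emph{sub-Gaussian norm} is
  $\sg{\xi}:=\inf\{b>0:\E\exp(\xi^2/b^2)\le2\}$. It agrees with the norm used in
  \cite{GJ20} up to numerical factors \cite[Prop.~2.5.2]{Ver18}, and
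  $\E\xi^2\le\sg{\xi}^2$. For a random vector,
  $\sg{\va}:=\sup_{\x\in S^{d-1}}\sg{\ip{\va}{\x}}$. If $\va$ is \emph{isotropic},
  i.e., $\E[\va\va^\T]=\bm I_d$, then $\sg{\va}\ge1$.
\item In Subsection~\ref{sec:proof-recovery} only, we use that independent
  mean-zero variables satisfy \cite[Prop.~2.6.1]{Ver18}
  \begin{equation}\label{eq:hoeffding}
    \Big\|\sum_k\xi_k\Big\|_{\psi_2}^2\lesssim\sum_k\sg{\xi_k}^2 .
  \end{equation}
\end{itemize}

\section{Main Results}\label{sec:results}

\begin{model}[Superimposed Measurements]\label{model:super}
Let $\x_0\in\R^n\setminus\{\bm0\}$. Let $\va^1,\dots,\va^M\in\R^n$ and $e\in\R$ be
independent and mean-zero, where each $\va^j$ is isotropic with
$\sg{\va^j}\le\kappa$, and $\sg{e}\le\nu$. Assume that every
$f_j(\ip{\va^j}{\x_0})$ is mean-zero and sub-Gaussian.\footnote{Sub-Gaussianity of
the outputs is also implicit in \cite{GJ20}. Without it, the error bounds are
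infinite.} The data $(\A_i,y_i)$, $i=1,\dots,m$, are independent copies of
\[
  \A:=[\va^1\cdots\va^M],\qquad y:=\sum_{j=1}^Mf_j(\ip{\va^j}{\x_0})+e .
\]
We speak of the \emph{Gaussian case} if $\nrm{\x_0}=1$ and
$\va^j\sim\mathcal N(\bm0,\bm I_n)$ for all $j$.
\end{model}

The linear part of each distortion is measured by the \emph{scaling parameters}
\[
  \mu_j:=\frac{\E[f_j(\ip{\va^j}{\x_0})\ip{\va^j}{\x_0}]}{\nrm{\x_0}^2},\qquad
  \vmu:=(\mu_1,\dots,\mu_M),\qquad \bar\mu:=\frac1M\sum_{j=1}^M\mu_j .
\]
In the Gaussian case, $\mu_j=\E[f_j(g)g]$ with $g\sim\mathcal N(0,1)$, and we set
\[
  \sigma_{\mathrm{Dir}}^2:=\frac1M\sum_{j=1}^M\sg{f_j(g)-\bar\mu g}^2,\qquad
  \sigma_{\mathrm{Lift}}^2:=\frac1M\sum_{j=1}^M\sg{f_j(g)-\mu_j g}^2 .
\]

\subsection{Recovery via the Direct Method}

\begin{theorem}[{Direct Method, \cite[Thm.~2.4]{GJ20}}]\label{thm:direct}
Consider the Gaussian case of Model~\ref{model:super}, where $\x_0$ has at most
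$s\le n$ non-zero entries. Let $\delta\in(0,1]$ and
\[
  m\gtrsim\delta^{-2}\cdot s\cdot\log(\tfrac{2n}{s}).
\]
Then, with probability at least $1-3\exp(-C\delta^2m)$, every minimizer $\hat\x$
of \eqref{eq:dir} with $R=\|\bar\mu\x_0\|_1$ satisfies
\[
  \nrm{\hat\x-\bar\mu\x_0}\lesssim
  (\sigma_{\mathrm{Dir}}^2+\tfrac{\nu^2}{M})^{1/2}\cdot\delta .
\]
\end{theorem}

\subsection{Recovery via the Lifting Method}

If the $\mu_j$ cancel, then $\bar\mu\x_0$ carries no information on the source. The
lifting method estimates the matrix $\x_0\vmu^\T$ instead.

\begin{theorem}[{Lifting Method, \cite[Thm.~2.6]{GJ20}}]\label{thm:lifting}
Consider the Gaussian case of Model~\ref{model:super}, where $\x_0$ has at most
$s\le n$ non-zero entries. Let $\delta\in(0,1]$ and
\[
  m\gtrsim\delta^{-2}\cdot s\cdot\max\{M,\log(\tfrac{2n}{s})\}.
\]
Then, with probability at least $1-3\exp(-C\delta^2m)$, every minimizer $\hat\X$
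of \eqref{eq:lift} with $R=\nrm{\vmu}\|\x_0\|_1$ satisfies
\begin{equation}\label{eq:lift-bound}
  \tfrac1{\sqrt M}\nrm{\hat\X-\x_0\vmu^\T}\lesssim
  \mathrm{Err}:=(\sigma_{\mathrm{Lift}}^2+\tfrac{\nu^2}{M})^{1/2}\cdot\delta .
\end{equation}
Let $\tau$ be the largest singular value of $\hat\X$, with left and right unit
singular vectors $\hat\x$ and $\hat\vmu$. If $\vmu\ne\bm0$, then on the same event
\begin{equation}\label{eq:svd-bound}
  \nrm{\hat\x-\theta_1\x_0}\lesssim\mathrm{Err}\cdot\tfrac{\sqrt M}{\nrm{\vmu}},
  \qquad
  \nrm{\tau\hat\vmu-\theta_2\vmu}\lesssim\mathrm{Err}\cdot\sqrt M,
\end{equation}
where $\theta_1:=\sign\ip{\x_0}{\hat\x}$ and $\theta_2:=\sign\ip{\vmu}{\hat\vmu}$.
\end{theorem}

The smallness condition on $\mathrm{Err}$ under which \eqref{eq:svd-bound} is
stated in \cite{GJ20} is not needed.

\section{Extensions}\label{sec:extensions}

\subsection{The Hybrid Method}

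Let $\W\in\R^{M\times N}$ satisfy $\W^\T\W=\frac MN\bm I_N$, and let
$K\subset\R^{n\times N}$ be convex. The \emph{hybrid method} solves
\begin{equation}\label{eq:hyb}\tag{$P_K^{\mathrm{Hyb}}$}
  \min_{\X\in K}\ \sum_{i=1}^m(y_i-\ip{\A_i\W}{\X})^2 .
\end{equation}
Its target is $\x_0\tilde\vmu^\T$, where $\tilde\vmu:=\frac NM\W^\T\vmu$. Let
$\bm\rho\in\R^{n\times M}$ have the columns
$\bm\rho^j:=\E[f_j(\ip{\va^j}{\x_0})\va^j]-\mu_j\x_0$. Thus $\bm\rho^j$ is the
component of this expectation orthogonal to $\x_0$. Set
\[
  \sigma_{\mathrm{Hyb}}^2:=\frac1M\sum_{j=1}^M
  \sg{(\W\tilde\vmu)_j\ip{\va^j}{\x_0}-f_j(\ip{\va^j}{\x_0})}^2,\qquad
  \rho_{\mathrm{Hyb}}:=\frac{\nrm{\bm\rho\W}}{\sqrt N}.
\]

\begin{theorem}[{Hybrid Method, \cite[Thms.~3.3 and 3.6]{GJ20}}]\label{thm:hybrid}
Assume Model~\ref{model:super}, and let $\x_0\tilde\vmu^\T\in K$ and
$\delta\in(0,1]$. Each of the following holds with probability at least
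$1-3\exp(-C\kappa^{-4}\delta^2m)$.
\begin{enumerate}[label=(\arabic*)]
\item If $m\gtrsim\kappa^4\delta^{-2}\,w_1(\cone(K,\x_0\tilde\vmu^\T))^2$, then
  every minimizer $\hat\X$ of \eqref{eq:hyb} satisfies
  \[
    \tfrac1{\sqrt N}\nrm{\hat\X-\x_0\tilde\vmu^\T}\lesssim
    \kappa^{-1}(\sigma_{\mathrm{Hyb}}^2+\tfrac{\nu^2}{M})^{1/2}\cdot\delta
    +\tfrac NM\cdot\rho_{\mathrm{Hyb}} .
  \]
\item If $m\gtrsim\kappa^4\delta^{-4}\,w(K)^2$, then the same bound holds with
  $\delta/\sqrt N$ added to the right-hand side.
\end{enumerate}
\end{theorem}

Part (2) implies \cite[Thm.~3.6]{GJ20}, where the factor $\kappa^{-1}$ is replaced
by the larger factor $\kappa$.

\subsection{General Observations}

\begin{model}[General Observations]\label{model:general}
The pairs $(\va_i,y_i)$, $i=1,\dots,m$, are independent copies of
$(\va,y)\in\R^d\times\R$, where $\va$ is isotropic with $\sg{\va}\le\kappa$ and $y$
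is sub-Gaussian. The dependence between $\va$ and $y$ is arbitrary.
\end{model}

The \emph{mismatch deviation} and the \emph{mismatch covariance} of a vector
$\xn\in\R^d$ are
\[
  \sigma(\xn):=\sg{\ip{\va}{\xn}-y},\qquad
  \rho(\xn):=\nrm{\E[(\ip{\va}{\xn}-y)\va]} .
\]
All of the preceding theorems follow from the next one. Its first part is
\cite[Thm.~6.4]{GJ20} with explicit constants.

\begin{theorem}[$K$-Lasso]\label{thm:general}
Assume Model~\ref{model:general}. Let $K\subset\R^d$ be convex, $\xn\in K$, and
$\delta\in(0,1]$. Each of the following holds with probability at least
$1-3\exp(-10^{-6}\kappa^{-4}\delta^2m)$.
\begin{enumerate}[label=(\arabic*)]
\item If $m\ge10^6\kappa^4\delta^{-2}\,w_1(\cone(K,\xn))^2$, then every minimizer
  $\hat\x$ of \eqref{eq:klasso} satisfies
  \[
    \nrm{\hat\x-\xn}\le\kappa^{-1}\sigma(\xn)\,\delta+4\rho(\xn).
  \]
\item If $m\ge10^6\kappa^4\delta^{-4}\,w(K)^2$, then every minimizer $\hat\x$ of
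  \eqref{eq:klasso} satisfies
  \[
    \nrm{\hat\x-\xn}\le\max\{\delta,\ \kappa^{-1}\sigma(\xn)\,\delta+4\rho(\xn)\}.
  \]
\end{enumerate}
In particular, part (1) gives $\hat\x=\xn$ if $y=\ip{\va}{\xn}$.
\end{theorem}

\section{Conclusion and Outlook}\label{sec:conclusion}

Regarding (Q1), the quadratic and multiplier processes never have to be separated.
The dependence between noise and measurement vectors then causes no extra work,
because Bernstein's inequality for products does not require independent factors.
Regarding (Q2), one recursion between the penalties $\lambda$ and $2\lambda$ does
the work of both the chaining bound and the majorizing measure theorem.

We have not optimized the constants, and the factor $\kappa^4$ is the one in
\cite{GJ20}. A better dependence on $\kappa$ is known for the matrix deviation
inequality \cite{JLPY20}. It would be interesting to obtain it for the capped loss
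by an equally short argument.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof-general}

Write $\sigma:=\sigma(\xn)$, $\rho:=\rho(\xn)$, and $D(\x):=L(\x)-\E L(\x)$. We use
two propositions, which are proved in the next two subsections.

\begin{proposition}[Capped Loss]\label{prop:increments}
Assume Model~\ref{model:general}. Let $t>0$, $\beta:=\sigma+\kappa t$, and
\[
  Z_{\x}:=\min\{D(\x),\,2\beta^2m\}.
\]
Then $\Prob[Z_{\xn}\ne D(\xn)]\le e^{-m}$, and
\[
  \sg{Z_{\x}-Z_{\x'}}\le13\,\kappa\beta\sqrt m\,\nrm{\x-\x'}
  \qquad\text{for all }\x,\x'\in\xn+tB_2^d .
\]
\end{proposition}

\begin{proposition}[Talagrand's Comparison Inequality]\label{prop:comparison}
Let $t>0$ and $\xn\in T\subset\xn+tB_2^d$. Let $(Z_{\x})_{\x\in T}$ be any process
with continuous paths such that $\sg{Z_{\x}-Z_{\x'}}\le\nrm{\x-\x'}$ on $T$. Then,
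for every $u>0$, with probability at least $1-2e^{-u^2}$,
\[
  \sup_{\x\in T}\,(Z_{\x}-Z_{\xn})\le16\,w(T)+3ut .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $u:=10^{-3}\kappa^{-2}\delta\sqrt m\le\sqrt m$, so that the admissible failure
probability is $3e^{-u^2}$. The claim is trivial if $u<1$ or $K=\{\xn\}$, and we
exclude these cases. Let $t_0$ be the asserted error bound, fix $t>t_0$, and set
$T:=K\cap(\xn+tB_2^d)$.

We first check that $w(T)\le2ut$. In case (1), let $H:=\cone(K,\xn)\cap S^{d-1}$,
so that $w(H)\le u$, and pick $\h_0\in H$. Then
\[
  w(T)\le t\,\E\max\Big\{0,\sup_{\h\in H}\ip{\g}{\h}\Big\}
  \le t\big(w(H)+\E|\ip{\g}{\h_0}|\big)\le t(u+1)\le2ut .
\]
In case (2), we have $w(T)\le w(K)\le\delta u\le tu$.

Let $Z$ be the capped loss, and apply Proposition~\ref{prop:comparison} to
$-Z/(13\kappa\beta\sqrt m)$. With probability at least
$1-2e^{-u^2}-e^{-m}\ge1-3e^{-u^2}$, its conclusion holds and $Z_{\xn}=D(\xn)$.
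Since $D\ge Z$ everywhere, all $\x\in T$ then satisfy
\[
  D(\x)-D(\xn)\ \ge\ Z_{\x}-Z_{\xn}\ \ge\ -13\cdot35\,\kappa\beta\sqrt m\,ut
  \ \ge\ -\tfrac{mt}2\,(\kappa^{-1}\sigma\delta+t).
\]
If moreover $\h:=\x-\xn$ has norm $t$, then isotropy gives
\[
  \E L(\x)-\E L(\xn)=m\big(\nrm{\h}^2+2\ip{\E[(\ip{\va}{\xn}-y)\va]}{\h}\big)
  \ge mt\,(t-2\rho).
\]
Adding the last two displays, we obtain
\[
  L(\x)-L(\xn)\ge\tfrac{mt}2\,(t-\kappa^{-1}\sigma\delta-4\rho)>0
  \qquad\text{for all $\x\in K$ with $\nrm{\x-\xn}=t$.}
\]
The segment from $\xn$ to a minimizer $\hat\x$ lies in $K$, and $L\le L(\xn)$ on it
by convexity. It therefore contains no such point, i.e., $\nrm{\hat\x-\xn}<t$.

Finally, take a sequence $t_k\downarrow t_0$. With probability at least
$1-3e^{-u^2}$, infinitely many of the corresponding events occur, and then every
minimizer satisfies $\nrm{\hat\x-\xn}\le t_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:increments} (Capped Loss)}
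\label{sec:proof-increments}

We recall two scalar estimates together with their proofs. Let $(\xi_i,\eta_i)$,
$i=1,\dots,m$, be independent copies of a pair $(\xi,\eta)$ with $\sg{\xi}\le b$
and $\sg{\eta}\le b'$, where $b,b'>0$. Then
\begin{alignat}{2}
  \Prob\Big[\sum_{i=1}^m\xi_i^2>2b^2u^2\Big]&\le e^{-u^2}
    &\qquad&\text{for }u\ge\sqrt m,\label{eq:squares}\\
  \Prob\Big[\Big|\sum_{i=1}^m(\xi_i\eta_i-\E[\xi\eta])\Big|>2bb'u\sqrt m\Big]
    &\le2e^{-u^2}&&\text{for }0\le u\le\sqrt m.\label{eq:bernstein}
\end{alignat}
Indeed, Markov's inequality bounds the first probability by $2^me^{-2u^2}$. For
the second, which is Bernstein's inequality, note that $V:=\xi\eta/(bb')$ satisfies
$\E e^{|V|}\le\E\exp(\frac{\xi^2}{2b^2}+\frac{\eta^2}{2b'^2})\le2$. For
$|\theta|\le1$, the exponential series gives
\[
  \E e^{\theta V}\le1+\theta\,\E V+\theta^2\,\E[e^{|V|}-1]\le e^{\theta\E V+\theta^2},
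\]
and \eqref{eq:bernstein} follows from Markov's inequality with
$\theta=\pm u/\sqrt m$.

\begin{proof}[Proof of Proposition~\ref{prop:increments}]
For $\x\in\xn+tB_2^d$, the residual $r_{\x}:=y-\ip{\va}{\x}$ satisfies
$\sg{r_{\x}}\le\beta$. In particular, $0\le\E L(\x)\le\beta^2m$. By
\eqref{eq:squares} with $u=\sqrt m$, we have $D(\xn)\le L(\xn)\le2\beta^2m$ with
probability at least $1-e^{-m}$. This is the first claim.

Now fix $\x\ne\x'$ in the ball and put $\varepsilon:=\nrm{\x-\x'}$. In the product
\begin{equation}\label{eq:factor}
  r_{\x}^2-r_{\x'}^2=\ip{\va}{\x'-\x}\cdot(r_{\x}+r_{\x'}),
\end{equation}
the factors have sub-Gaussian norms at most $\kappa\varepsilon$ and $2\beta$. We
claim that
\begin{equation}\label{eq:tail}
  \Prob\big[|Z_{\x}-Z_{\x'}|>7\kappa\beta\varepsilon u\sqrt m\big]\le2e^{-u^2}
  \qquad\text{for all }u\ge0 .
\end{equation}

If $u\le\sqrt m$, this follows from $|Z_{\x}-Z_{\x'}|\le|D(\x)-D(\x')|$, by
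applying \eqref{eq:bernstein} to \eqref{eq:factor}.

If $u>\sqrt m$, we use the cap. Write $Z_{\x}=\Psi(\sqrt{L(\x)},\E L(\x))$, where
\[
  \Psi(\ell,q):=\min\{\ell^2-q,\,2\beta^2m\},\qquad\ell\ge0,\quad0\le q\le\beta^2m .
\]
This function is $1$-Lipschitz in $q$. It is $2\beta\sqrt{3m}$-Lipschitz in $\ell$,
because it is constant for $\ell\ge\beta\sqrt{3m}$. The triangle inequality in
$\R^m$ and \eqref{eq:squares} show that, with probability at least $1-e^{-u^2}$,
\[
  \big|\sqrt{L(\x)}-\sqrt{L(\x')}\big|
  \le\Big(\sum_{i=1}^m\ip{\va_i}{\x-\x'}^2\Big)^{1/2}\le\sqrt2\,\kappa\varepsilon u .
\]
By \eqref{eq:factor} and Cauchy--Schwarz, we also have
$|\E L(\x)-\E L(\x')|\le2\kappa\beta\varepsilon m\le2\kappa\beta\varepsilon u\sqrt m$.
As $2\sqrt6+2<7$, this proves \eqref{eq:tail}.

For $Y:=|Z_{\x}-Z_{\x'}|/(7\kappa\beta\varepsilon\sqrt m)$, integration of
\eqref{eq:tail} yields
$\E e^{Y^2/3}\le1+\int_0^\infty\frac13e^{z/3}\cdot2e^{-z}\,dz=2$. Hence
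$\sg{Y}\le\sqrt3$, and $7\sqrt3<13$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison} (Comparison Inequality)}
\label{sec:proof-comparison}

\begin{proof}
We may assume that $T$ is finite. The general case follows by continuity, using an
increasing sequence of finite subsets that contain $\xn$ and have dense union.

Let $\g\sim\mathcal N(\bm0,\bm I_d)$ be independent of $Z$, and let $\E_{\g}$
denote the expectation over $\g$ alone. For $\lambda>0$ and $\x,\vv\in T$, define
\begin{align*}
  \varphi_\lambda(\x)&:=\E_{\g}\max_{\p\in T}
    \big[\ip{\g}{\p-\x}-\tfrac\lambda4\nrm{\p-\x}^2\big],\\
  U_\lambda(\vv)&:=\max_{\x\in T}
    \big[Z_{\x}-Z_{\vv}-\tfrac{3\lambda}2\nrm{\x-\vv}^2-16\varphi_\lambda(\x)\big],\\
  \Gamma&:=\sup_{\lambda>0}\,\max_{\vv\in T}\,\E e^{\lambda U_\lambda(\vv)} .
\end{align*}
Note that $0\le\varphi_\lambda\le w(T)$. It suffices to show that $\Gamma\le2$.
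Indeed, for $\lambda=u/t$, Markov's inequality then gives $U_\lambda(\xn)\le ut$
with probability at least $1-2e^{-u^2}$. On this event,
$Z_{\x}-Z_{\xn}\le ut+\frac32ut+16w(T)$ for all $\x\in T$.

Since $2ab-b^2\le a^2$ for real $a,b$, the increment condition implies
\begin{equation}\label{eq:mgf}
  \E\exp\big(2\lambda(Z_{\x}-Z_{\vv})-\lambda^2\nrm{\x-\vv}^2\big)\le2
  \qquad\text{for all }\lambda>0,\ \x,\vv\in T .
\end{equation}
Using this with $\lambda/2$ and bounding the maximum over $\x$ by a sum, we see
that $\Gamma\le2|T|<\infty$. It therefore remains to prove
$\Gamma\le\sqrt{2\Gamma}$.

Fix $\lambda>0$ and $\vv\in T$. For $\x\in T$, let $\p_{\x}$ be the point of $T$
nearest to $\x+\g/\lambda$, with ties broken by a fixed ordering of $T$. Expanding
the square shows that $\p_{\x}$ maximizes
$\ip{\g}{\p-\x}-\frac\lambda2\nrm{\p-\x}^2$, which is the expression defining
$\varphi_{2\lambda}(\x)$. Inserting the same point into the definition of
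$\varphi_\lambda(\x)$ gives
\begin{equation}\label{eq:area}
  \varphi_\lambda(\x)\ge\varphi_{2\lambda}(\x)+\tfrac\lambda4\,\E_{\g}\nrm{\p_{\x}-\x}^2 .
\end{equation}
Consider the function
\[
  F(\p):=U_{2\lambda}(\p)+Z_{\p}-Z_{\vv}-\tfrac\lambda2\nrm{\p-\vv}^2,\qquad\p\in T,
\]
which does not depend on $\g$. The definition of $U_{2\lambda}$ and the inequality
$\frac12\nrm{\p-\vv}^2\le\nrm{\p-\x}^2+\nrm{\x-\vv}^2$ show that, for all
$\p,\x\in T$,
\[
  F(\p)\ge Z_{\x}-Z_{\vv}-\lambda\nrm{\x-\vv}^2-4\lambda\nrm{\p-\x}^2
  -16\varphi_{2\lambda}(\x).
\]
We set $\p=\p_{\x}$, average over $\g$, and use \eqref{eq:area}:
\begin{equation}\label{eq:average}
  \E_{\g}F(\p_{\x})\ge Z_{\x}-Z_{\vv}-\lambda\nrm{\x-\vv}^2-16\varphi_\lambda(\x).
\end{equation}
Shifting $\g$ by $\h:=\lambda(\x-\vv)$ turns $\p_{\vv}$ into $\p_{\x}$. This change
of variables in the Gaussian integral, followed by Jensen's inequality, yields
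\begin{equation}\label{eq:shift}
\begin{split}
  \E_{\g}e^{\lambda F(\p_{\vv})}
  &=\E_{\g}\exp\big(\lambda F(\p_{\x})-\ip{\g}{\h}-\tfrac12\nrm{\h}^2\big)\\
  &\ge\exp\big(\lambda\,\E_{\g}F(\p_{\x})-\tfrac{\lambda^2}2\nrm{\x-\vv}^2\big).
\end{split}
\end{equation}
The left-hand side does not depend on $\x$. Inserting \eqref{eq:average} and
maximizing over $\x\in T$, we find that, for every realization of $Z$,
\[
  e^{\lambda U_\lambda(\vv)}\le\E_{\g}e^{\lambda F(\p_{\vv})} .
\]
Now take the expectation over $Z$. As $\p_{\vv}$ is independent of $Z$,
Cauchy--Schwarz and \eqref{eq:mgf} give
\[
  \E e^{\lambda U_\lambda(\vv)}
  \le\max_{\p\in T}\E e^{\lambda F(\p)}
  \le\max_{\p\in T}\big(\E e^{2\lambda U_{2\lambda}(\p)}\big)^{1/2}\cdot\sqrt2
  \le\sqrt{2\Gamma}.
\]
Since $\lambda$ and $\vv$ were arbitrary, $\Gamma\le\sqrt{2\Gamma}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:direct}, \ref{thm:lifting},
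and~\ref{thm:hybrid}}\label{sec:proof-recovery}

What is left is to compute the mismatch parameters. This computation is the one in
\cite[Sec.~6]{GJ20}, carried out once in matrix form.

\begin{proof}[Proof of Theorem~\ref{thm:hybrid}]
Let $\gamma:=\sqrt{N/M}$ and $\X^\natural:=\x_0\tilde\vmu^\T=\gamma^2\x_0\vmu^\T\W$.
The columns of $\A$ are independent, mean-zero, and isotropic. Hence $\A$ is
isotropic in $\R^{n\times M}$, and $\sg{\A}\le C\kappa$ by \eqref{eq:hoeffding}.
Since
\[
  \ip{\gamma\A\W}{\X}=\ip{\A}{\gamma\X\W^\T}\qquad\text{and}\qquad
  \nrm{\gamma\X\W^\T}=\nrm{\X},
\]
the pair $(\gamma\A\W,\gamma y)$ satisfies Model~\ref{model:general} with $C\kappa$
in place of $\kappa$. Its $K$-Lasso has the same minimizers as \eqref{eq:hyb}.

By independence, $\E[y\A]=\x_0\vmu^\T+\bm\rho$. The isotropy of $\gamma\A\W$
therefore gives
\[
  \rho(\X^\natural)=\nrm{\X^\natural-\gamma^2\,\E[y\A]\W}=\gamma^2\nrm{\bm\rho\W}
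  =\sqrt N\cdot\tfrac NM\rho_{\mathrm{Hyb}} .
\]
Moreover, by \eqref{eq:hoeffding},
\[
  \sigma(\X^\natural)^2=\gamma^2\Big\|\sum_{j=1}^M
  \big((\W\tilde\vmu)_j\ip{\va^j}{\x_0}-f_j(\ip{\va^j}{\x_0})\big)-e\Big\|_{\psi_2}^2
  \lesssim N\big(\sigma_{\mathrm{Hyb}}^2+\tfrac{\nu^2}M\big).
\]
Both claims follow from Theorem~\ref{thm:general} after division by $\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:direct} and~\ref{thm:lifting}]
In the Gaussian case, $\kappa$ can be taken to be a numerical constant. We also
have $\bm\rho=\bm0$, because the component of $\va^j$ orthogonal to $\x_0$ is
mean-zero and independent of $\ip{\va^j}{\x_0}$. Apply
Theorem~\ref{thm:hybrid}(1) with
$K=\{\X:\|\X\|_{1,2}\le\|\x_0\tilde\vmu^\T\|_{1,2}\}$ and the following weights:
\begin{itemize}
\item For $N=1$ and $\W=(1,\dots,1)^\T$, we obtain \eqref{eq:dir}, with
  $\tilde\vmu=\bar\mu$ and $\sigma_{\mathrm{Hyb}}=\sigma_{\mathrm{Dir}}$.
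\item For $N=M$ and $\W=\bm I_M$, we obtain \eqref{eq:lift}, with
  $\tilde\vmu=\vmu$ and $\sigma_{\mathrm{Hyb}}=\sigma_{\mathrm{Lift}}$.
\end{itemize}
In both cases, the condition on $m$ holds by Lemma~\ref{lem:width} below. This
proves Theorem~\ref{thm:direct} and \eqref{eq:lift-bound}.

For \eqref{eq:svd-bound}, put $\varepsilon:=\nrm{\hat\X-\x_0\vmu^\T}$ and
$c:=\ip{\x_0}{\hat\x}$. The matrix $\tau\hat\x\hat\vmu^\T$ is a best rank-one
approximation of $\hat\X$, so it lies within $\varepsilon$ of $\hat\X$ and within
$2\varepsilon$ of $\x_0\vmu^\T$. The orthogonal decomposition
$\x_0=c\hat\x+(\x_0-c\hat\x)$ gives
\[
  \nrm{\tau\hat\vmu-c\vmu}^2+(1-c^2)\nrm{\vmu}^2
  =\nrm{\tau\hat\x\hat\vmu^\T-\x_0\vmu^\T}^2\le4\varepsilon^2 .
\]
Consequently,
$\nrm{\hat\x-\theta_1\x_0}^2=2(1-|c|)\le2(1-c^2)\le8\varepsilon^2/\nrm{\vmu}^2$.
Since $\theta_2$ minimizes $\nrm{\tau\hat\vmu-\theta\vmu}$ over $\theta=\pm1$, we
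also have
\[
  \nrm{\tau\hat\vmu-\theta_2\vmu}\le\nrm{\tau\hat\vmu-\theta_1\vmu}
  \le\nrm{\tau\hat\vmu-c\vmu}+(1-|c|)\nrm{\vmu}\le4\varepsilon .
\]
Finally, $\varepsilon\lesssim\mathrm{Err}\cdot\sqrt M$ by \eqref{eq:lift-bound}.
\end{proof}

\appendix
\section{Appendix: A Bound on the Conic Mean Width}

The following estimate is well known, see \cite{CRPW12,GJ20}. We include a proof by
the usual cone condition and soft thresholding.

\begin{lemma}\label{lem:width}
Let $\X^\natural\in\R^{n\times N}$ have at most $s$ non-zero rows, $1\le s\le n$,
and let $K:=\{\X:\|\X\|_{1,2}\le\|\X^\natural\|_{1,2}\}$. Then
\[
  w_1(\cone(K,\X^\natural))^2\lesssim s\cdot\max\{N,\log(\tfrac{2n}s)\}.
\]
For $N=1$, the right-hand side is $\lesssim s\log(2n/s)$.
\end{lemma}

\begin{proof}
We may assume $\X^\natural\ne\bm0$. Let $S$ be its row support, and let
$\bm H\in\cone(K,\X^\natural)$ have rows $\h_k$ and norm $\nrm{\bm H}=1$. The
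triangle inequality gives
$\sum_{k\notin S}\nrm{\h_k}\le\sum_{k\in S}\nrm{\h_k}\le\sqrt s$, so
$\|\bm H\|_{1,2}\le2\sqrt s$. Let $\bm G$ be a standard Gaussian matrix with rows
$\g_k$, and write $[z]_+:=\max\{z,0\}$. For every $\alpha>0$, Cauchy--Schwarz
yields
\[
  \ip{\bm G}{\bm H}\le\sum_{k=1}^n\nrm{\g_k}\nrm{\h_k}
  \le2\alpha\sqrt s+\Big(\sum_{k=1}^n[\nrm{\g_k}-\alpha]_+^2\Big)^{1/2}.
\]
For $z\ge0$, we have $[z-\alpha]_+^2\le[z^2-\alpha^2]_+\le4e^{(z^2-\alpha^2)/4}$.
Moreover, $\E\exp(\nrm{\g_k}^2/4)=2^{N/2}$. With $\alpha^2:=2N\log2+4\log(n/s)$,
the last sum therefore has expectation at most $4s$. Hence
$w_1(\cone(K,\X^\natural))\le2\sqrt s\,(\alpha+1)$.
\end{proof}

\begin{thebibliography}{LMPV17}\small

\bibitem[CRPW12]{CRPW12}
V.~Chandrasekaran, B.~Recht, P.~A.~Parrilo, and A.~S.~Willsky.
The convex geometry of linear inverse problems.
\emph{Found. Comput. Math.} 12 (2012).

\bibitem[Dir15]{Dir15}
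S.~Dirksen. Tail bounds via generic chaining.
\emph{Electron. J. Probab.} 20 (2015), no.~53.

\bibitem[GJ20]{GJ20}
M.~Genzel and P.~Jung.
Recovering structured data from superimposed non-linear measurements.
\emph{IEEE Trans. Inf. Theory} 66 (2020). Theorem numbers refer to
arXiv:1708.07451.

\bibitem[GK18]{GK18}
M.~Genzel and G.~Kutyniok.
The mismatch principle: The generalized Lasso under large model uncertainties.
arXiv:1808.06329.

\bibitem[vH18]{vH18}
R.~van Handel.
Chaining, interpolation and convexity II: The contraction principle.
\emph{Ann. Probab.} 46 (2018).

\bibitem[vH25]{vH25}
R.~van Handel. On the subgaussian comparison theorem. arXiv:2512.18588.

\bibitem[JLPY20]{JLPY20}
H.~Jeong, X.~Li, Y.~Plan, and \"O.~Y{\i}lmaz.
Sub-Gaussian matrices on sets: Optimal tail dependence and applications.
arXiv:2001.10631.

\bibitem[LMPV17]{LMPV17}
C.~Liaw, A.~Mehrabian, Y.~Plan, and R.~Vershynin.
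A simple tool for bounding the deviation of random matrices on geometric sets.
\emph{Geometric Aspects of Functional Analysis}, Springer, 2017. arXiv:1603.00897.

\bibitem[Liu25]{Liu25}
J.~Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682.

\bibitem[Men15]{Men15}
S.~Mendelson. Learning without concentration. \emph{J. ACM} 62 (2015), art.~21.

\bibitem[Men16]{Men16}
S.~Mendelson. Upper bounds on product and multiplier empirical processes.
\emph{Stochastic Process. Appl.} 126 (2016).

\bibitem[PZ26a]{PZ26a}
R.~Pathak and N.~Zhivotovskiy.
Gaussian width of convex sets via integral decompositions, projections, and the
distribution of intrinsic volumes. arXiv:2603.02714.

\bibitem[PZ26b]{PZ26b}
R.~Pathak and N.~Zhivotovskiy.
A remark on the majorizing measures theorem for general processes.
arXiv:2606.03973.

\bibitem[PV16]{PV16}
Y.~Plan and R.~Vershynin. The generalized Lasso with non-linear observations.
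\emph{IEEE Trans. Inf. Theory} 62 (2016).

\bibitem[Sch06]{Sch06}
G.~Schechtman.
Two observations regarding embedding subsets of Euclidean spaces in normed spaces.
\emph{Adv. Math.} 200 (2006).

\bibitem[ST26]{ST26}
A.~Song and M.~Talagrand.
A very short proof of the subgaussian convex-order comparison theorem.
arXiv:2610.07876.

\bibitem[Tal87]{Tal87}
M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159 (1987).

\bibitem[Tho20]{Tho20}
P.~Thompson.
Outlier-robust sparse/low-rank least-squares regression and robust matrix
completion. arXiv:2012.06750.

\bibitem[Ver18]{Ver18}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Zad26]{Zad26}
I.~Zadik.
A Bayesian proof and interpretation of Talagrand's majorizing measure theorem.
arXiv:2605.30321.

\end{thebibliography}
\end{document}
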